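\documentclass[osajnl,preprint,superscriptaddress,12pt]{revtex4-1}

\usepackage{amsmath,amssymb}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Exact and time-optimal nonlinear coherent state generation in the two-photon Jaynes-Cummings model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-photon Jaynes-Cummings model, with coupling strength $g$ and a modulated coupling phase, implements the two-photon Susskind-Glogower shift exactly, for every state of the field, in a time $2\pi/g$. No modulation does so in less time. The same time suffices to multiply the shift by any function of the photon number with modulus at most one. No truncation of the Fock space is involved. As a consequence, we obtain exact $2m$-photon added and subtracted states, arbitrary number-dependent phase gates, and a large family of nonlinear coherent states.
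\end{abstract}

\maketitle

\section{Introduction} \label{sec:S1}

The coherent states $\vert \alpha \rangle$ of a field mode, with annihilation operator $\hat{a}$ and photon number $\hat{n} = \hat{a}^{\dagger}\hat{a}$, are the case $f=1$ of the nonlinear coherent states \cite{Matos,Manko},
\begin{equation}
f(\hat{n})\, \hat{a} \vert \xi \rangle = \xi \vert \xi \rangle . \label{eq:NCS}
\end{equation}
Other choices of $f$ arise when photons are added to a coherent state \cite{Agarwal,Sivakumar}. The creation operator is unbounded and can only be applied conditionally. In contrast, the Susskind-Glogower raising operator \cite{Susskind},
\begin{equation}
\hat{V}^{\dagger} = \sum_{n=0}^{\infty} \vert n+1 \rangle \langle n \vert ,
\end{equation}
is an isometry, so nothing forbids applying it with certainty.

Ramos Prieto, Rodr\'{\i}guez-Lara and Moya-Cessa \cite{Ramos} observed that an excited qubit, interacting with the field through a constant two-photon coupling $g$ for a time $\pi/g$, approximately applies $i\hat{V}^{\dagger 2}(-1)^{\hat{n}}$. They showed that iterating this operator turns coherent states into nonlinear coherent states. Their approximation requires the lowest Fock states to be empty, and it is not exact for any input: the state $\vert n \rangle$ is left unshifted with probability $\cos^{2}[\pi\sqrt{(n+1)(n+2)}] > 0$, about $7\%$ for the vacuum.

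Adiabatic passage also approximates Susskind-Glogower operators \cite{Schneider,Oi}, and an accelerated version has been demonstrated with a trapped ion \cite{Um}. On the full Fock space, the Jaynes-Cummings model is known to be approximately controllable \cite{Keyl,Pinna}. Below a photon-number cutoff it provides universal gates \cite{Mischuck,Liu}; a recent implementation reports numerical gate times growing as $d^{3/2}$ for the cyclic shift of $d$ levels \cite{Huang}. Multiphoton couplings speed up state preparation \cite{Gorgichuk}, and dispersive couplings give number-dependent phase gates \cite{Heeres,Landgraf}. The works closest to ours in method use quantum signal processing \cite{Low,Gilyen}. Fong and Lau \cite{Fong} applied it to number-dependent phases and filters, with an excitation-independent time for dispersive coupling. Majumdar \textit{et al.} \cite{Majumdar} applied it to selective photon addition and removal with the Jaynes-Cummings interaction. To our knowledge, none of these results gives an exact shift of the whole Fock space in finite time, or the shortest time for such a shift.

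Here, we solve both problems for the two-photon model. We allow the coupling to be $g\,u(t)$, where $u$ is any measurable complex function with $\vert u \vert \le 1$, which we call a pulse. We write $\hat{U}$ for the resulting evolution operator and $\vert e \rangle$, $\vert g \rangle$ for the qubit states. Our main results are the following.

(I) \emph{For every complex sequence $c_{n}$ with $\vert c_{n} \vert \le 1$, there is a pulse of duration $2\pi/g$, with $\vert u \vert = 1$, such that}
\begin{equation}
\langle g \vert \hat{U} \vert e \rangle = \hat{V}^{\dagger 2} c(\hat{n}) = \sum_{n=0}^{\infty} c_{n} \vert n+2 \rangle \langle n \vert . \label{eq:Main}
\end{equation}
\emph{In particular, if all $\vert c_{n} \vert = 1$, then $\hat{U} \vert \psi, e \rangle = \hat{V}^{\dagger 2} c(\hat{n}) \vert \psi, g \rangle$ for every field state $\vert \psi \rangle$.}

(II) \emph{No pulse shorter than $2\pi/g$ realizes $\hat{V}^{\dagger 2}$ or $\hat{V}^{\dagger 2}(-1)^{\hat{n}}$ in the sense of \eqref{eq:Main}, even up to a global phase.}

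Thus, removing the error of Ref.~\cite{Ramos} for all inputs costs exactly a factor of two in time. The exact pulse comes from a limiting argument and we claim no smoothness for it, so we also give finite sequences of square pulses with explicit error bounds. We first prove (I). Then we prove (II), and show that the threshold $2\pi/g$ persists for approximate operations and has no finite counterpart in the one-photon model. Finally, we apply the results to nonlinear coherent states.

\section{A proposal for exact realization} \label{sec:S2}

Let us measure time in units of $1/g$. On two-photon resonance, the interaction-picture Hamiltonian is
\begin{equation}
\hat{H}(t) = u(t)\, \hat{a}^{\dagger 2} \hat{\sigma}_{-} + u^{*}(t)\, \hat{a}^{2} \hat{\sigma}_{+}, \qquad 0 \le t \le T . \label{eq:H}
\end{equation}
For a trapped ion, the phase of $u$ is that of the laser driving the second sideband. In a cavity it can be set through the qubit frequency, because a rotating frame turns any time-dependent detuning into a phase of $u$. Returning from that frame only multiplies \eqref{eq:Main} by a global phase, so our results cover arbitrary detuning control.

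The states $\vert 0,g \rangle$ and $\vert 1,g \rangle$ do not evolve. The rest of the space splits into invariant doublets $\{ \vert n,e \rangle, \vert n+2,g \rangle \}$ with frequencies
\begin{equation}
\Omega_{n} = \sqrt{(n+1)(n+2)} = \sqrt{k_{n}^{2} - \tfrac{1}{4}}, \qquad k_{n} = n + \tfrac{3}{2}.
\end{equation}
On the $n$th doublet, $\hat{U}$ is the matrix $U_{\lambda}(T)$ at $\lambda = \Omega_{n}$, where
\begin{equation}
U_{\lambda}(t) = 1 - i \lambda \int_{0}^{t} \begin{pmatrix} 0 & u^{*}(s) \\ u(s) & 0 \end{pmatrix} U_{\lambda}(s)\, ds . \label{eq:Int}
\end{equation}
We denote the first column of $U_{\lambda}(T)$ by $A(\lambda)$, $B(\lambda)$ and call $B$ the response of the pulse. For real $\lambda$,
\begin{equation}
U_{\lambda}(T) = \begin{pmatrix} A & -B^{*} \\ B & A^{*} \end{pmatrix}, \qquad \vert A \vert^{2} + \vert B \vert^{2} = 1 . \label{eq:AB}
\end{equation}
Equation \eqref{eq:Main} is therefore the interpolation problem $B(\Omega_{n}) = c_{n}$ for all $n \ge 0$. Note that multiplying $u$ by a constant phase multiplies $B$ by the same phase.

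Let $\mathcal{B}_{T}$ be the set of entire functions bounded in modulus by $\ee^{T \vert \mathrm{Im}\, \lambda \vert}$. By the Phragm\'en-Lindel\"of theorem, these are the functions of exponential type at most $T$ that are bounded by one on the real axis \cite{Boas}. By Montel's theorem, $\mathcal{B}_{T}$ is compact under locally uniform convergence. Our first step is the following characterization.

(R) \emph{The responses of pulses of duration $T$ are exactly the odd functions in $\mathcal{B}_{T}$. Each of them is produced by a pulse with $\vert u \vert = 1$.}

Necessity follows from \eqref{eq:Int}. Its Dyson series is entire in $\lambda$, with even diagonal and odd off-diagonal entries. Each column $y$ of $U_{\lambda}(t)$ obeys $d\Vert y \Vert^{2}/dt \le 2 \vert \mathrm{Im}\,\lambda \vert\, \Vert y \Vert^{2}$. Hence $A$ and $B$ belong to $\mathcal{B}_{T}$, with $A$ even, $A(0)=1$, and $B$ odd.

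Sufficiency is a continuum limit of quantum signal processing. Theorems 3 and 4 of Ref.~\cite{Gilyen}, which refine Ref.~\cite{Low}, give the following. If $R$ is an odd complex polynomial of degree at most $2M-1$, with $\sqrt{1-x^{2}}\, \vert R(x) \vert \le 1$ on $[-1,1]$, then there are real $\phi_{0}, \ldots, \phi_{2M}$ such that the lower-left entry of
\begin{equation}
\ee^{i\phi_{0}\sigma_{z}} \prod_{j=1}^{2M} \left( \ee^{i\vartheta\sigma_{x}}\, \ee^{i\phi_{j}\sigma_{z}} \right) \label{eq:QSP}
\end{equation}
is $R(\cos\vartheta) \sin\vartheta$. The phases are obtained constructively from $R$. Set $\vartheta = \pi\lambda/L$, with $L>0$, and move all the $z$ rotations to the left. Each $x$ rotation becomes the evolution under a constant unimodular $u$ for a time $\pi/L$. The leftover $z$ rotation gives $B$ a constant phase, which we absorb in $u$. Since $\sin(2j\vartheta)/\sin\vartheta$ is an odd polynomial of degree $2j-1$ in $\cos\vartheta$, every sine polynomial
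\begin{equation}
S(\lambda) = \sum_{j=1}^{M} s_{j} \sin \frac{2\pi j \lambda}{L}, \qquad s_{j} \in \mathbb{C}, \qquad \vert S \vert \le 1 \ \text{on} \ \mathbb{R}, \label{eq:Sine}
\end{equation}
is the response of $2M$ square segments, each of unit modulus and duration $\pi/L$.

Now take an odd $B \in \mathcal{B}_{T}$. We approximate it by sine polynomials with a variant of Levitan's periodization \cite{Akhiezer}. Fix $\Lambda, \tau > 0$ and an integer $p \ge 1$. Let $\kappa(x)$ be the probability density proportional to $\sinc^{2p}(\tau x/2p)$, where $\sinc y = \sin y / y$, and define
\begin{equation}
L = 2\Lambda + \frac{12 p}{\tau}, \qquad w(\lambda) = \int_{-L/2}^{L/2} \kappa(\lambda - x)\, dx . \label{eq:L}
\end{equation}
The function $w$ is even and of type at most $\tau$. On the real axis it is nonnegative, decays at least as $\lambda^{-2}$, and satisfies $\sum_{j \in \mathbb{Z}} w(\lambda + jL) = 1$. Hence
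\begin{equation}
S(\lambda) = \sum_{j \in \mathbb{Z}} B(\lambda + jL)\, w(\lambda + jL) \label{eq:Per}
\end{equation}
is continuous, odd, $L$-periodic and bounded by one, and $\vert S - B \vert \le 2(1-w)$. Its Fourier coefficients are proportional to samples of the Fourier transform of $Bw$, which is supported in $[-T-\tau, T+\tau]$ by the Paley-Wiener theorem. So $S$ has the form \eqref{eq:Sine} with $M = \lfloor (T+\tau)L/2\pi \rfloor$, and it is the response of a pulse of duration at most $T+\tau$.

For $\vert \lambda \vert \le \Lambda$, the quantity $1 - w(\lambda)$ is at most the mass of $\kappa$ on $\vert x \vert > 6p/\tau$. For $y^{2} \le 3/p$ we have $\sinc^{2p} y \ge (1 - y^{2}/6)^{2p} \ge 1 - p y^{2}/3$, so $\int \sinc^{2p} y \, dy \ge 4/\sqrt{3p}$. Therefore,
\begin{equation}
\vert S(\lambda) - B(\lambda) \vert \le \frac{\sqrt{3p}}{2} \int_{\vert y \vert > 3} \frac{dy}{y^{2p}} = \frac{\sqrt{3p}}{2p-1}\, 3^{1-2p} \le \frac{6}{9^{p}}, \qquad \vert \lambda \vert \le \Lambda . \label{eq:Err}
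\end{equation}

Choose $\Lambda = p$ and $\tau = 1/p$, and extend the resulting pulses $u_{p}$ by zero to $[0,T+1]$. A subsequence converges weak-$*$ in $L^{\infty}$ to some $u$, with $\vert u \vert \le 1$, that vanishes for $t > T$. For fixed real $\lambda$, the corresponding solutions of \eqref{eq:Int} are unitary and $\vert \lambda \vert$-Lipschitz in $t$, so a further subsequence of them converges uniformly. We can then pass to the limit in \eqref{eq:Int}, and the limit is its unique solution for the pulse $u$. By \eqref{eq:Err}, the response of $u$ is $B$.

Using $\int_{0}^{t} \vert u \vert\, ds$ as a new time variable gives a unimodular pulse of duration $T' \le T$ with the same response. We complete it with two segments $u=1$ and $u=-1$, each of duration $(T-T')/2$, whose evolutions cancel. This proves (R).

It remains to interpolate an arbitrary sequence at the points $\Omega_{n}$ without ever exceeding modulus one. For equally spaced points, shifted Fej\'er kernels do this, as in the classical theory of extremal band-limited functions \cite{Vaaler}. Our points are not equally spaced and our function must be odd. Both difficulties are resolved by the functions
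\begin{equation}
h_{n}(\lambda) = \frac{2 \cos^{2}\pi k}{\pi^{2}}\; \frac{k_{n}^{2}\lambda^{2} + \Omega_{n}^{2} k^{2}}{\Omega_{n}\, \lambda\, (\lambda^{2} - \Omega_{n}^{2})^{2}}, \qquad k = \sqrt{\lambda^{2} + \tfrac{1}{4}} . \label{eq:h}
\end{equation}
The factor $\cos\pi k$ is an even entire function of $\lambda$ of type $\pi$. It has a double zero at the origin and simple zeros at all $\pm\Omega_{j}$. Thus $h_{n}$ is odd, entire and of type $2\pi$. Using $\lambda^{2} - \Omega_{n}^{2} = k^{2} - k_{n}^{2}$ to evaluate the limit at $\Omega_{n}$, we find
\begin{equation}
h_{n}(\Omega_{j}) = \delta_{nj}, \qquad h_{n}(\lambda) \ge 0 \ \text{for} \ \lambda \ge 0 . \label{eq:Card}
\end{equation}
The key property is
\begin{equation}
\sum_{n=0}^{\infty} \vert h_{n}(\lambda) \vert \le 1 \quad \text{for all real } \lambda . \label{eq:Key}
\end{equation}
It is enough to prove it for $\lambda > 0$. The identities
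\begin{align}
k_{n}^{2}\lambda^{2} + \Omega_{n}^{2}k^{2} &= 2 k_{n} \Omega_{n} \lambda k + (k_{n}\lambda - \Omega_{n}k)^{2}, \\
(k_{n}\lambda - \Omega_{n}k)(k_{n}\lambda + \Omega_{n}k) &= \tfrac{1}{4}(\lambda^{2} - \Omega_{n}^{2}),
\end{align}
turn \eqref{eq:h} into
\begin{equation}
h_{n}(\lambda) = \frac{\cos^{2}\pi k}{\pi^{2}} \left[ \frac{1}{(k-k_{n})^{2}} - \frac{1}{(k+k_{n})^{2}} + \frac{1}{8\Omega_{n}\lambda (k_{n}\lambda + \Omega_{n}k)^{2}} \right] . \label{eq:Split}
\end{equation}
We have $k_{n}\lambda + \Omega_{n}k \ge 2\Omega_{n}\lambda$ and $\sum_{n} \Omega_{n}^{-3} \le \sum_{n} \Omega_{n}^{-2} = 1$. The last terms in the bracket therefore add up to at most
\begin{equation}
\frac{1}{32\lambda^{3}} \le \frac{2k}{\lambda^{4}} \le \frac{(k+\frac{1}{2})^{2}}{\lambda^{4}} = \frac{1}{(k - \frac{1}{2})^{2}} .
\end{equation}
This is the term for the half-integer $1/2$, which is absent from the sequence $k_{n}$. Dropping the negative terms of \eqref{eq:Split}, we obtain
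\begin{equation}
\sum_{n=0}^{\infty} h_{n}(\lambda) \le \frac{\cos^{2}\pi k}{\pi^{2}} \sum_{j \in \mathbb{Z}} \frac{1}{(k - j - \frac{1}{2})^{2}} = 1 ,
\end{equation}
which is \eqref{eq:Key}.

Given $\vert c_{n} \vert \le 1$, define
\begin{equation}
B(\lambda) = \sum_{n=0}^{\infty} c_{n} h_{n}(\lambda). \label{eq:B}
\end{equation}
By \eqref{eq:Key}, the partial sums belong to $\mathcal{B}_{2\pi}$ and converge on the real axis. By compactness, their limit is an odd function in $\mathcal{B}_{2\pi}$. It satisfies $B(\Omega_{n}) = c_{n}$ by \eqref{eq:Card}, and (R) provides the pulse. If $\vert c_{n} \vert = 1$, then $A(\Omega_{n}) = 0$ by \eqref{eq:AB}. This completes the proof of (I).

In the laboratory one would stop before taking the limit. Apply \eqref{eq:Per} to \eqref{eq:B} with $\Lambda = N + 3/2$. For any $\tau>0$ and $p \ge 1$, this gives a sequence of at most
\begin{equation}
\left( 2 + \frac{\tau}{\pi} \right) \left( 2N + 3 + \frac{12p}{\tau} \right) \label{eq:Count}
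\end{equation}
equal square segments, of total duration at most $2\pi + \tau$, which reproduces $c_{0}, \ldots, c_{N}$ within $6 \cdot 9^{-p}$. For unimodular $c_{n}$, the output fidelity is at least $1 - 12 \cdot 9^{-p}$ for every input with at most $N$ photons. Raising the cutoff or the accuracy increases the number of phase switches, but not the bound on the duration.

A finite sequence can even be exact below a cutoff, if twice the time is allowed. Cand\`es and Fernandez-Granda proved that, for $M \ge 128$, any unimodular values at points of $\mathbb{R}/\mathbb{Z}$ separated by at least $2/M$ are interpolated by a trigonometric polynomial of degree $M$ bounded by one (Ref.~\cite{Candes}, Proposition 2.1). Take $N \ge 30$, $L = 2N+4$ and $M = 2L$. The points $\pm\Omega_{n}/L$ with $n \le N$ are separated by at least $1/L$, because $\Omega_{n+1} - \Omega_{n}$, $2\Omega_{0}$ and $L - 2\Omega_{N}$ all exceed one. Assign them the values $\pm c_{n}$ and keep the odd part of the interpolant. By \eqref{eq:Sine}, any unimodular $c_{0}, \ldots, c_{N}$ are then realized exactly by $8N+16$ segments of total duration $4\pi$.

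\section{The shortest interaction time} \label{sec:S3}

Suppose that a pulse of duration $T < 2\pi$ realizes one of the two operators in (II). After absorbing the global phase in $u$, we have $B(\Omega_{n}) = s(k_{n})$, where $s(k) = 1$ for $\hat{V}^{\dagger 2}$ and $s(k) = -\sin\pi k$ for $\hat{V}^{\dagger 2}(-1)^{\hat{n}}$. The function
\begin{equation}
F(\lambda) = \tfrac{1}{2} \left[ B(\lambda) + B(\lambda^{*})^{*} \right] \label{eq:F}
\end{equation}
is odd, belongs to $\mathcal{B}_{T}$, and equals $\mathrm{Re}\, B$ on the real axis. It takes an extreme value $\pm 1$ at each $\Omega_{n}$, so $F'(\Omega_{n}) = 0$. In other words, unitarity doubles the number of interpolation conditions. Consequently,
\begin{equation}
\Phi(k) = F\left( k \sqrt{1 - (2k)^{-2}} \right) - s(k),
\end{equation}
which is analytic for $\mathrm{Re}\, k > 1/2$, vanishes at least to second order at every $k_{n}$.

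For $\mathrm{Re}\, k \ge 1$, the argument of $F$ differs from $k$ by at most $1/4$. Hence $\vert \Phi(k) \vert \le C \ee^{T_{1} \vert \mathrm{Im}\, k \vert}$, with $T_{1} = \max(T,\pi) < 2\pi$. The quotient $\Psi(k) = \Phi(k)/\cos\pi k$ is analytic in this half-plane and still vanishes at every $k_{n}$. Outside the disks $\vert k - k_{n} \vert < 1/4$, the denominator is bounded below in modulus by a constant times $\ee^{\pi \vert \mathrm{Im}\, k \vert}$. Applying the maximum principle inside the disks, we get
\begin{equation}
\vert \Psi(k) \vert \le C' \ee^{(T_{1} - \pi) \vert \mathrm{Im}\, k \vert}, \qquad \mathrm{Re}\, k \ge 1 .
\end{equation}
Carlson's theorem \cite{Boas} states that a function analytic for $\mathrm{Re}\, z \ge 0$, bounded there by $C \ee^{b \vert z \vert}$ with $b < \pi$, and zero at $z = 0, 1, 2, \ldots$, vanishes identically. With $z = k - 3/2$, it gives $\Psi = 0$, and so $\Phi = 0$ for $\mathrm{Re}\, k > 1/2$. Letting $k \to 1/2$ yields $F(0) = s(1/2) = \pm 1$, which is impossible for an odd function. This proves (II).

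The threshold does not depend on demanding zero error. For unimodular $c_{n}$, define the best worst-case error over pulses of duration $T$,
\begin{equation}
\mathcal{E}_{T}(c) = \inf_{u} \sup_{\Vert \psi \Vert = 1} \left\Vert \hat{U} \vert \psi, e \rangle - \hat{V}^{\dagger 2} c(\hat{n}) \vert \psi, g \rangle \right\Vert .
\end{equation}
Since the doublets are orthogonal, (R) gives
\begin{equation}
\mathcal{E}_{T}(c)^{2} = \inf_{B} \sup_{n} \left\{ 2 - 2\, \mathrm{Re} \left[ c_{n}^{*} B(\Omega_{n}) \right] \right\} ,
\end{equation}
where $B$ runs over the odd functions in $\mathcal{B}_{T}$. The infimum is attained, by compactness and lower semicontinuity. Therefore $\mathcal{E}_{T} > 0$ for both operators in (II) whenever $T < 2\pi$.

We obtain an explicit bound for the shifts that reverse the sign of a single Fock component, $c^{(l)}_{n} = 1 - 2\delta_{nl}$:
\begin{equation}
\liminf_{l \to \infty} \mathcal{E}_{T}(c^{(l)}) \ge 1 - \frac{T}{2\pi}, \qquad T < 2\pi . \label{eq:Robust}
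\end{equation}
To prove it, write the left-hand side as $\sqrt{2\epsilon}$, with $0 \le \epsilon \le 2$, and choose a subsequence of $l$ that attains it. Let $F_{l}$ be the function \eqref{eq:F} for an optimal pulse. Along a further subsequence, $1 - F_{l}(x + \Omega_{l})$ converges locally uniformly to a function $G(x)$ of type at most $T$, with $0 \le G \le 2$ on the real axis. Since $\Omega_{l+j} - \Omega_{l} \to j$, we have $G(0) \ge 2 - \epsilon$ and $G(j) \le \epsilon$ at all other integers.

By the Fej\'er-Riesz-Akhiezer theorem \cite{Boas,Akhiezer}, such a bounded nonnegative function factors on the real axis as $G = \vert \gamma \vert^{2}$, with $\gamma$ entire of type at most $T/2$. Let $\nu = \pi - T/2$ and $v(x) = \sinc^{2}(\nu x/2)$. The product $\gamma v$ is $O(x^{-2})$ and of type at most $\pi$. Its Fourier transform is thus continuous and vanishes at every odd multiple of $\pi$. Poisson summation gives
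\begin{equation}
\sum_{j \in \mathbb{Z}} (-1)^{j} \gamma(j) v(j) = 0, \qquad \sum_{j \in \mathbb{Z}} v(j) = \frac{2\pi}{\nu} .
\end{equation}
It follows that $\sqrt{2 - \epsilon} \le \vert \gamma(0) \vert \le \sqrt{\epsilon}\, (2\pi/\nu - 1)$. Using $\sqrt{2} \le \sqrt{2-\epsilon} + \sqrt{\epsilon}$, we arrive at $\sqrt{2\epsilon} \ge \nu/\pi$, which is \eqref{eq:Robust}.

The one-photon model behaves differently. If $\hat{a}^{2}$ is replaced by $\hat{a}$ in \eqref{eq:H}, the doublet frequencies become $\sqrt{n+1}$. Adding a photon with certainty to the lowest $J$ Fock states, with any phases, requires $A(\pm\sqrt{j}) = 0$ for $j = 1, \ldots, J$. Since $A \in \mathcal{B}_{T}$ and $A(0) = 1$, Jensen's formula on the circle of radius $r = \ee \sqrt{J}$ gives
\begin{equation}
2J \le 2 \sum_{j=1}^{J} \ln \frac{r}{\sqrt{j}} \le \frac{2Tr}{\pi}, \qquad \text{so that} \qquad T \ge \frac{\pi}{\ee} \sqrt{J} .
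\end{equation}
No pulse of finite duration then works for all inputs. For this kind of control, two is the lowest photon order at which an exact shift exists.

\section{Exactly shifted coherent states as nonlinear coherent states} \label{sec:S4}

Let us take $c_{n} = i(-1)^{n}$ in (I). By \eqref{eq:AB}, one and the same pulse gives, for every field state,
\begin{align}
\hat{U} \vert \psi, e \rangle &= i \hat{V}^{\dagger 2} (-1)^{\hat{n}} \vert \psi, g \rangle , \\
\hat{U} \vert \psi, g \rangle &= i \hat{V}^{2} (-1)^{\hat{n}} \vert \psi, e \rangle + \left( \vert 0 \rangle \langle 0 \vert + \vert 1 \rangle \langle 1 \vert \right) \vert \psi, g \rangle .
\end{align}
These are the relations of Ref.~\cite{Ramos}, now as equalities and with no restriction on the input. After an addition, the qubit is not entangled with the field and can be reset. So $m$ repetitions produce $[i\hat{V}^{\dagger 2}(-1)^{\hat{n}}]^{m} \vert \psi \rangle$ with unit probability and unit fidelity. For subtraction, we start each run in $\vert g \rangle$ and keep it if the qubit is found excited. After $m$ runs, the field is exactly proportional to $[i\hat{V}^{2}(-1)^{\hat{n}}]^{m} \vert \psi \rangle$, with probability
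\begin{equation}
P_{m} = 1 - \sum_{j=0}^{2m-1} \vert \langle j \vert \psi \rangle \vert^{2} .
\end{equation}
The protocol fails only when there are fewer than $2m$ photons to remove.

For a coherent input, let $\beta = (-1)^{m}\alpha$. The outputs are $\vert \alpha_{+2m} \rangle \propto \hat{V}^{\dagger 2m} \vert \beta \rangle$ and, if $\alpha \neq 0$, $\vert \alpha_{-2m} \rangle \propto \hat{V}^{2m} \vert \beta \rangle$. The recurrence $\sqrt{j+1}\, \langle j+1 \vert \beta \rangle = \beta \langle j \vert \beta \rangle$ shows that
\begin{equation}
\sqrt{ \frac{\max(\hat{n} \mp 2m + 1,\, 0)}{\hat{n} + 1} }\; \hat{a}\, \vert \alpha_{\pm 2m} \rangle = (-1)^{m} \alpha\, \vert \alpha_{\pm 2m} \rangle .
\end{equation}
These are the nonlinear coherent states introduced in Ref.~\cite{Ramos}, where the quoted eigenvalue $-\alpha$ corresponds to odd $m$. They are now generated exactly, however small $\vert \alpha \vert$ is.

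The freedom in $c_{n}$ gives many more operations and states. By \eqref{eq:AB}, the pulse with $c_{n} = -1$ maps $\vert n+2, g \rangle$ to $\vert n, e \rangle$. Applying it after the pulse with $c_{n} = \ee^{i\theta(n)}$ gives an arbitrary number-dependent phase gate on the whole Fock space,
\begin{equation}
\vert \psi, e \rangle \longmapsto \ee^{i\theta(\hat{n})} \vert \psi, e \rangle ,
\end{equation}
in a time $4\pi/g$. For general $\vert c_{n} \vert \le 1$, detecting the qubit in $\vert g \rangle$ between the two pulses applies the filter $c(\hat{n})$. Now, if $f$ has no zeros and $\alpha \ne 0$, the solution of \eqref{eq:NCS} is
\begin{equation}
\vert \xi \rangle \propto r(\hat{n}) \vert \alpha \rangle, \qquad r(n) = \frac{(\xi/\alpha)^{n}}{f(0) f(1) \cdots f(n-1)} .
\end{equation}
Whenever $r_{\max} = \sup_{n} \vert r(n) \vert$ is finite, the choice $c_{n} = r(n)/r_{\max}$ prepares this state exactly from $\vert \alpha \rangle$, with probability $\langle \alpha \vert\, \vert r(\hat{n}) \vert^{2} \vert \alpha \rangle / r_{\max}^{2}$. No number-diagonal filter does better, since a filter has norm at most one. If $\vert f \vert = 1$ and $\xi = \alpha$, the preparation is deterministic.

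Finally, three pulses realize any prescribed sequence of $SU(2)$ matrices on the doublets. Choose the middle pulse so that each $\vert B(\Omega_{n}) \vert$, and hence each $\vert A(\Omega_{n}) \vert$, has its target value. Place before and after it pulses with unimodular sequences $c_{n}$ and $c_{n}'$. The first column on the $n$th doublet becomes
\begin{equation}
\left( -c_{n}\, c_{n}'^{*}\, A(\Omega_{n})^{*}, \; -c_{n}\, c_{n}'\, B(\Omega_{n})^{*} \right),
\end{equation}
and its two phases can be chosen independently. Thus every operator in the infinite product $\prod_{n} SU(2)$, and in particular every evolution that \eqref{eq:H} can generate in any time, is reached exactly within $6\pi/g$.

\section{Conclusions} \label{sec:S5}

We have shown that phase modulation makes two-photon addition and subtraction in the Jaynes-Cummings model exact on the entire Fock space, and that $2\pi/g$ is the shortest time for exact addition. In the same time, the shift can carry any number-dependent weight of modulus at most one. This produces the $2m$-photon added and subtracted coherent states, and many other nonlinear coherent states, without approximation.

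These statements concern the ideal Hamiltonian \eqref{eq:H}. Losses, number-dependent Stark shifts, and corrections to the rotating-wave or Lamb-Dicke approximations will limit the usable photon number in an experiment. For inputs with up to $N$ photons, the sequences \eqref{eq:Count} come arbitrarily close to the optimal time with a number of segments linear in $N$ and in the logarithm of the inverse error. Our lower bounds cover every modulation of the coupling amplitude, coupling phase and detuning. We leave open whether driving the qubit or the field directly during the interaction can shorten the time.

\end{document}
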